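\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\title{Structural adaptation under $L_r$ losses:\\ an oracle inequality for arbitrary models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adaptive estimation of a regression function of unknown structure under the $L_r$ losses, when the design distribution is arbitrary and unknown and the noise has only a finite variance. We propose a selection rule for any countable dictionary of functions and prove an oracle inequality that holds for all $r\ge1$ at once. It requires neither linear estimators nor commuting kernels. As a consequence we find, up to logarithmic factors, the minimax $L_r$ risk over all designs of an essentially arbitrary bounded class, for every $r\ge2$. This risk turns out to be an explicit transform of the minimax $L_2$ risk. For classes with entropy of order $\lambda^{-s}$, the rate $n^{-1/(2+s)}$ is attained adaptively and without logarithmic loss for all $r<2+s$, and the rate is $n^{-1/r}$ for $r>2+s$. This covers compositions of multi-index functions of any depth and smoothness. For a family of such compositions, and for the single-index model with a curved index, the elbow at $r=2+s$ persists under the uniform design, and we determine the exponent beyond it.
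\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G05; secondary 62G08, 62G20.

\noindent\textit{Key words.} Adaptive estimation, composite functions, metric entropy, minimax rate, oracle inequalities, single-index model, structural adaptation.

\section{Introduction}

The subject of this paper is the estimation of structured regression functions in the $L_r$ norm, chiefly for $r>2$. We prove an oracle inequality that places no restriction on the structure, and we derive minimax and adaptive results from it.

\medskip\noindent\textit{Model and setup.}
The data are $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ with
\begin{equation}\label{model}
Y=F(X)+\varepsilon .
\end{equation}
The covariate $X$ takes values in a measurable space $\cX$ whose singletons are measurable. Its law $P$ is unknown. The risk of an estimator $\widehat F$ is
\[
\cR_r^{(n)}(\widehat F,F)=\bigl(\E\|\widehat F-F\|_{r,P}^r\bigr)^{1/r},
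\qquad \|f\|_{r,P}^r=\int|f|^r\,dP,\qquad 1\le r<\infty .
\]
For a class $\F$ we put
\[
\phi_r(n,\F)=\inf_{\widetilde F}\ \sup_{P}\ \sup_{F\in\F}\cR_r^{(n)}(\widetilde F,F).
\]
Here and below, suprema also run over the noise laws allowed by Assumption~\ref{a1}. All lower bounds are proved for standard normal noise independent of $X$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection*{Main assumptions}

\begin{assumption}\label{a1}
$\|F\|_\infty\le1$, $\E(\varepsilon\mid X)=0$ and $\E(\varepsilon^2\mid X)\le1$.
\end{assumption}

Any other known bounds reduce to these by rescaling. All the classes below consist of measurable functions with values in $[-1,1]$. The oracle inequality needs nothing more. The next assumption is used only to describe the risk of a general class.

\begin{assumption}\label{a2}
(1) There is a countable set $\F_0\subset\F$ such that every $F\in\F$ is a pointwise limit of members of $\F_0$. (2) The class $\F$ contains two different functions that agree at some point.
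\end{assumption}

The first part settles questions of measurability. The second excludes degenerate cases such as the class of constants. The last assumption is used only in Section~\ref{sec:regular}.

\begin{assumption}\label{a3}
$\cX=[0,1]^d$, and $P$ has a density bounded below by an unknown number $\underline g>0$.
\end{assumption}

\subsection*{Objectives}

Under the $L_2$ loss, one principle covers all structural models. A class whose entropy at precision $\lambda$ is at most of order $\lambda^{-s}$ can be estimated at the rate $n^{-1/(2+s)}$, and model selection makes the estimator adaptive. See Le Cam (1973), Birg\'e (1983, 2006), Yang and Barron (1999) and Rakhlin, Sridharan and Tsybakov (2017). The $L_2$ theory of single-index and composite models rests on arguments of this kind [Ga\"iffas and Lecu\'e (2007), Horowitz and Mammen (2007), Baraud and Birg\'e (2014), Schmidt-Hieber (2020)].

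For $r>2$ no comparable principle has been available. The inequality $\|\widehat F-F\|_{r,P}^r\le2^{r-2}\|\widehat F-F\|_{2,P}^2$ gives only the rate $n^{-2/(r(2+s))}$. Sharper results come from selection among linear estimators that satisfy a commutation property [Goldenshluger and Lepski (2009), Lepski (2022)]. In this way Lepski and Serdyukova (2014) treated the single-index model $F(x)=f(x^\top\theta)$ with a known design density. The auxiliary kernels they needed confined them to dimension two. For a composition of several nonlinear maps it is not even clear which linear estimators to select from.

Our first objective is an $L_r$ oracle inequality as general as those of the $L_2$ theory (Theorem~\ref{th:oracle}). The idea is to estimate $F$ separately for each accuracy $\lambda$, and to control only the measure of the set where the error exceeds a multiple of $\lambda$. Large errors can be excluded with coarse approximations, and there are few of those.

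The second objective is the minimax risk of an arbitrary class. We show that, for $r\ge2$ and up to logarithmic factors,
\begin{equation}\label{transform}
\phi_r^r(n,\F)\ \approx\ \max_{1\le m\le n}\ \frac mn\,\phi_2^r(m,\F)
\end{equation}
(Theorem~\ref{th:general} and Corollary~\ref{cor:transform}). The right-hand side is the risk caused by a design that leaves only about $m$ of the $n$ observations informative. Thus this is the only way in which the $L_r$ loss can be harder than the $L_2$ loss. If $\phi_2(n,\F)\asymp n^{-1/(2+s)}$, then the $L_r$ rate is $n^{-\min\{1/(2+s),\,1/r\}}$ up to logarithms, whatever the nature of the class.

The third objective is adaptation over compositions of multi-index functions. One estimator attains the exact minimax rate for all depths, widths and smoothness indices and all $r\ne2+s$ (Theorem~\ref{th:net}). We then show that the critical index $2+s$ is not an artefact of irregular designs (Theorems~\ref{th:regular} and~\ref{th:curved}). Consider, for instance, functions of $d$ variables built from bivariate Lipschitz functions, under the uniform design. The dimension-free rate $n^{-1/4}$ holds for all $r<4$. For $r>4$ the exponent is $(r+d-2)/(r(d+2))$.

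\subsection*{Remarks}

The components of our procedure are known. Selection by pairwise tests goes back to Le Cam (1973) and Birg\'e (1983, 2006), and we write the criterion in the form used by Goldenshluger and Lepski (2011). Testing on the set where two candidates differ is the idea of Yatracos (1985). Voting by block means is used as in Lugosi and Mendelson (2020). The last step is the rule of Lepski (1990), in the form of intersecting intervals due to Goldenshluger and Nemirovski (1997). What is new is that the tests disregard all differences below a given level, and that the rule of Lepski is applied across these levels.

The closest general results known to us are those of Goldenshluger (2009) and Baraud (2021). The former selects one member of a finite family under the $L_r$ loss, with a remainder that depends on ratios of norms of the differences between the candidates. The latter builds tests suited to several losses, including $L_r$ distances between densities. Neither gives the rates above. For H\"older densities on an unbounded domain, an elbow at $r=2+d/\beta$ was found by Juditsky and Lambert-Lacroix (2004) for $d=1$, and by Goldenshluger and Lepski (2014) in general. Juditsky, Lepski and Tsybakov (2009) studied two-layer compositions in the supremum norm. Recent pointwise results for index models are in Serdyukova (2026) and Saidi and Kuchibhotla (2026).

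Our procedures search over large sets, and we make no claim about their computational cost.

\subsection*{Organization of the paper}
Section~\ref{sec:oracle} contains the selection rule and the oracle inequalities. General classes are treated in Section~\ref{sec:general}, and compositions in Section~\ref{sec:adapt}. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:curved} deals with the curved index.

\section{Main results}

\subsection{Oracle approach}\label{sec:oracle}

A \emph{dictionary} is a countable set $\cD$ of measurable functions $f:\cX\to[-1,1]$, together with weights $\pi(f)\ge0$ such that $\sum_{f\in\cD}e^{-\pi(f)}\le1$. Put $\lambda_k=2^{-k}$, and let $k_n$ be the least positive integer with $\lambda_{k_n}\le n^{-1/2}$.

\subsubsection{The oracle}
For $\lambda\in(0,1]$ define
\[
\Delta_F(f,\lambda)=\int\bigl(|f-F|-\lambda\bigr)_+\,dP,\qquad
\cO_F(\lambda)=\inf_{f\in\cD}\Bigl\{\frac{\Delta_F(f,\lambda)}{\lambda}+\frac{\pi(f)+1}{n\lambda^2}\Bigr\}.
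\]
The first term in braces bounds the measure of the set where $f$ misses $F$ by more than $2\lambda$. The second is the mass of a region that holds just enough observations to make $\pi(f)+1$ decisions at accuracy $\lambda$. The oracle may use a different $f$ for each $\lambda$.

\subsubsection{Selection rule}
Fix $k\in\{1,\dots,k_n\}$ and write $\lambda=\lambda_k$ and $b=4/\lambda^2$. With each ordered pair $(f,g)\in\cD^2$ we associate a test. List in increasing order the indices $i$ for which
\[
f(X_i)-g(X_i)>8\lambda .
\]
Cut the list into consecutive blocks of size $b$, discard an incomplete block, and let $K(f,g)$ be the number of blocks. A block votes for $f$ if the sum of $Y_i-\frac12(f+g)(X_i)$ over the block is nonnegative, and for $g$ otherwise. The function $f$ wins if it receives at least half of the votes; otherwise $g$ wins. The loser is charged $K(f,g)$.

Let $Q(f,g)$ be the total charge to $f$ in the two tests $(f,g)$ and $(g,f)$. Thus
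\begin{equation}\label{charge}
Q(f,g)+Q(g,f)=K(f,g)+K(g,f).
\end{equation}
Define
\begin{equation}\label{rule}
R(f)=\sup_{g\in\cD}\bigl[Q(f,g)-30\pi(g)\bigr]_+,\qquad
\widehat f_k=\operatorname*{arg\,min}_{f\in\cD}\bigl\{R(f)+30\pi(f)\bigr\}.
\end{equation}
The minimum is attained, because $R\le n$ and only finitely many weights lie below any given number. Ties are broken by a fixed enumeration of $\cD$.

The levels are then combined pointwise. Put
\[
J_k(x)=\bigl[\widehat f_k(x)-10\lambda_k,\ \widehat f_k(x)+10\lambda_k\bigr].
\]
Take the largest $k\le k_n$ for which $J_1(x)\cap\dots\cap J_k(x)$ is nonempty. Our estimator $\widehat F(x)$ is the midpoint of this intersection, truncated to $[-1,1]$. It depends on neither $r$ nor $P$.

\subsubsection{Levelwise and global oracle inequalities}

\begin{theorem}\label{th:oracle}
Let Assumption~\ref{a1} hold. There is a numerical constant $C_0$ such that, for every dictionary, every design $P$ and every $n\ge1$,
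\begin{equation}\label{level}
\mu_k:=\E\,P\bigl\{x:|\widehat f_k(x)-F(x)|>10\lambda_k\bigr\}\le C_0\,\cO_F(\lambda_k),\qquad 1\le k\le k_n,
\end{equation}
and, for every $r\ge1$,
\begin{equation}\label{global}
\bigl[\cR^{(n)}_r(\widehat F,F)\bigr]^r\le2\cdot40^rC_0\sum_{k=1}^{k_n}\lambda_k^r\min\{1,\cO_F(\lambda_k)\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:dict}
The proof treats each level separately. The dictionary may therefore depend on $k$ and, by conditioning, on an independent sample.
\end{remark}

Let $H(\lambda,\F)$ be the logarithm of the size of a smallest $\lambda$-net of $\F$ in the supremum norm. For $n\ge2$ put
\[
\varphi_n(r,s)=\begin{cases}
n^{-1/(2+s)},& r<2+s,\\
(n^{-1}\ln n)^{1/r},& r=2+s,\\
n^{-1/r},& r>2+s.
\end{cases}
\]

\begin{corollary}\label{cor:entropy}
Let $\F_1,\F_2,\dots$ be classes with $H(\lambda,\F_j)\le A_j\lambda^{-s_j}$ for $\lambda\le1$, where $s_j>0$. There is a single estimator such that, for all $j$ and all $r\ge1$,
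\[
\sup_P\sup_{F\in\F_j}\cR^{(n)}_r(\widehat F,F)\le C\varphi_n(r,s_j).
\]
The constant depends only on $j$, $A_j$, $s_j$ and $r$.
\end{corollary}

The freedom to change $f$ with $\lambda$ is essential here. With one $f$ for all levels, (\ref{global}) gives the bound $\|f-F\|_{r,P}+((\pi(f)+1)/n)^{1/r}$ for $r>2$. This leads only to the rate $n^{-1/(r+s)}$.

As an example, take single-index functions on a cube whose link lies in a Nikol'skii ball $\mathbb N_p(\beta,L)$ with $\beta p>1$. This class has $s=1/\beta$, by the entropy bound for Besov balls [Edmunds and Triebel (1996)]. For $r<2+1/\beta$ the corollary gives the univariate rate $n^{-\beta/(2\beta+1)}$, in every dimension and for every design.

\subsection{Minimax risk of an arbitrary class}\label{sec:general}

\begin{definition}
Points $z_1,\dots,z_D$ are \emph{$\lambda$-shattered} by $\F$ if there are numbers $y_1,\dots,y_D$ with the following property. For each $\omega\in\{-1,1\}^D$, some $F\in\F$ satisfies $\omega_j(F(z_j)-y_j)\ge\lambda$ for all $j$. The fat-shattering dimension $D(\lambda)$ is the supremum of such $D$.
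\end{definition}

Put
\[
\Psi_r(n)=\sup_{0<\lambda\le1}\lambda^r\min\Bigl\{1,\frac{1+D(\lambda)}{n\lambda^2}\Bigr\}.
\]

\begin{theorem}\label{th:general}
Let Assumptions~\ref{a1} and~\ref{a2} hold. For all $r\ge2$ and $n\ge1$,
\[
c\,\Psi_r(n)\ln^{-2}(en)\le\phi_r^r(n,\F)\le C\,\Psi_r(n)\ln^3(en).
\]
The upper bound is attained by an estimator that does not depend on $r$. The constant $C$ depends only on $r$. The constant $c$ depends only on $r$ and on the two functions in Assumption~\ref{a2}(2).
\end{theorem}

\begin{corollary}\label{cor:transform}
Under the same assumptions, the ratio of the two sides of (\ref{transform}) lies between $c\ln^{-C}(en)$ and $C\ln^{C}(en)$.
\end{corollary}

Hence two classes with the same $L_2$ rate have the same $L_r$ rate, up to logarithms, for every $r\ge2$.

\subsection{Adaptive estimation}\label{sec:adapt}

In this section $\cX=[0,1]^d$. Let $m_\beta$ be the largest integer strictly less than $\beta$. The H\"older ball $\mathbb H_t(\beta,L)$ consists of the functions on $\R^t$ whose partial derivatives of order at most $m_\beta$ are bounded by $L$, and whose derivatives of order $m_\beta$ are $(\beta-m_\beta)$-H\"older with constant $L$.

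\begin{definition}\label{def:net}
An \emph{architecture} $\mathfrak a$ consists of a depth $q\ge0$, widths $d_0=d,d_1,\dots,d_q,d_{q+1}=1$, positive integers $t_0,\dots,t_q$ and positive numbers $\beta_0,\dots,\beta_q$. The class $\G(\mathfrak a,L)$ consists of the functions
\[
F=g_q\circ\dots\circ g_0,\qquad g_l:\R^{d_l}\to\R^{d_{l+1}},
\]
that are bounded by one on $\cX$ and have the following structure. Each coordinate of $g_l$ is of the form $u\mapsto f(Eu)$, where $f\in\mathbb H_{t_l}(\beta_l,L)$ and $E$ is a $t_l\times d_l$ matrix whose rows have Euclidean norm at most one.
\end{definition}

The single-index model is the case $q=0$, $t_0=1$. If the matrices merely select coordinates, we obtain the model of Schmidt-Hieber (2020). Put
\[
B_l=\prod_{j>l}(\beta_j\wedge1),\qquad
s=\max_{0\le l\le q}\frac{t_l}{\beta_lB_l},\qquad
\alpha=\prod_{l=0}^q(\beta_l\wedge1).
\]
A layer at which the maximum is attained is called \emph{critical}.

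\subsubsection{Arbitrary design}

\begin{theorem}\label{th:net}
Let Assumption~\ref{a1} hold. There is a single estimator such that, for all $\mathfrak a$, all $L>0$ and all $r\ge1$,
\[
\sup_P\sup_{F\in\G(\mathfrak a,L)}\cR_r^{(n)}(\widehat F,F)\le C\varphi_n(r,s).
\]
If $t_i\le\min(d_0,\dots,d_i)$ for some critical layer $i$, and $L\ge L_0(\mathfrak a)$, then
\[
\phi_r\bigl(n,\G(\mathfrak a,L)\bigr)\ge c\max\bigl\{n^{-1/(2+s)},\,n^{-1/r}\bigr\}.
\]
The lower bound $cn^{-1/(2+s)}$ already holds for the uniform design.
\end{theorem}

The estimator is therefore optimally rate adaptive for every $r\ne2+s$. The condition on $t_i$ is the one under which Schmidt-Hieber (2020) obtained the $L_2$ lower bound.

\subsubsection{Regular design}\label{sec:regular}

For $\kappa>0$ define
\[
\psi_n(r,s,\kappa)=\begin{cases}
n^{-1/(2+s)},& r\le2+s,\\[2pt]
n^{-(r-s+\kappa)/(r(2+\kappa))},& r>2+s.
\end{cases}
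\]
In the two models to which we apply this, $\lambda^\kappa$ is the volume of the smallest region on which a member of the class can be changed by $\lambda$.

\begin{theorem}\label{th:regular}
Let Assumptions~\ref{a1} and~\ref{a3} hold, and put $\kappa=d/\alpha$. There is a single estimator $\widehat F^\circ$ such that, for all $\mathfrak a$, $L$, $\underline g$ and $r\ge1$,
\begin{equation}\label{regupper}
\sup_{F\in\G(\mathfrak a,L)}\cR_r^{(n)}(\widehat F^\circ,F)\le C\psi_n(r,s,\kappa)\times
\begin{cases}1,&r<2+s,\\ \ln n,&r\ge2+s.\end{cases}
\end{equation}
Suppose that $L\ge L_0(\mathfrak a)$, that $d_1,\dots,d_q\ge2d$, and that some critical layer $i$ satisfies
\begin{equation}\label{gate}
t_i\le d,\qquad \prod_{l>i:\ \beta_l\le1}t_l>d .
\end{equation}
Then, under the uniform design and for all $r\ge1$, every estimator has maximal risk at least $c\psi_n(r,s,\kappa)$ on $\G(\mathfrak a,L)$.
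\end{theorem}

The example in the Introduction is the case $t_l\equiv2$, $\beta_l\equiv1$, $2^q>d\ge2$, where $s=2$ and $\kappa=d$. Note that (\ref{gate}) allows the critical layer to be arbitrarily smooth.

\begin{remark}
Without a condition such as (\ref{gate}), the bound (\ref{regupper}) need not be sharp for $r>2+s$. For instance, there is no elbow in the H\"older single-index model studied by Lepski and Serdyukova (2014). We do not know the exact rate under the uniform design for every architecture. Nor do we know whether the logarithm in (\ref{regupper}) is needed.

However, smoothness of all the layers does not remove the elbow. Take $q=1$, $d_1=d$, $t_0=t_1=1$ and $\beta_0=\beta_1=\beta\ge1$. This is the additive model with an unknown link, and $s=1/\beta$. Let $z$ be the centre of the cube and let $w$ be a smooth bump with $w(0)=1$. For large $L$ the class contains $\lambda w(|x-z|^2/\lambda^{1/\beta})$. Lemma~\ref{lem:assouad} below, with $N=1$ and $v=\lambda^{d/(2\beta)}$, gives under the uniform design the lower bound
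\[
c\,n^{-\frac1r\left(1+\frac{2\beta(r-2)}{4\beta+d}\right)} .
\]
The exponent tends to $1/r$ as $d\to\infty$. So for each $r>2+s$ the $L_2$ rate fails in all large dimensions.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

The first lemma shows that a good candidate is not charged much. Fix a level $\lambda=\lambda_k$ and a function $f^*\in\cD$, and put
\[
e_i=\bigl(|f^*(X_i)-F(X_i)|-\lambda\bigr)_+,\qquad S=\sum_{i=1}^ne_i .
\]

\begin{lemma}\label{lem:test}
For every $u>0$, with probability at least $1-2e^{-u}$,
\[
R(f^*)\le2\lambda S+30u .
\]
\end{lemma}

\begin{proof}
We condition on the design, which determines the blocks. Consider one of the two tests between $f^*$ and some $g\in\cD$, and let $K$ be its number of blocks. If the test is $(f^*,g)$, then each index in it satisfies
\[
Y_i-\tfrac12(f^*+g)(X_i)>3\lambda-e_i+\varepsilon_i .
\]
If the test is $(g,f^*)$, the same difference is less than $-3\lambda+e_i+\varepsilon_i$. So a block can vote against $f^*$ only if its means satisfy $\bar e\ge\lambda$ or $|\bar\varepsilon|\ge2\lambda$.

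At most $S/(b\lambda)=\lambda S/4$ blocks have $\bar e\ge\lambda$. The events $|\bar\varepsilon|\ge2\lambda$ are independent across the blocks. By Chebyshev's inequality, each has probability at most $1/(4b\lambda^2)=1/16$. By Hoeffding's inequality, the probability that at least $K/4$ of them occur is at most $e^{-2K(3/16)^2}\le e^{-K/15}$.

Sum this bound over all $g$ and over those of the two tests for which $K\ge15(\pi(g)+u)$. The total is at most $2e^{-u}$. If $f^*$ loses a test, at least $K/2$ blocks vote against it. Outside the exceptional event, every test lost by $f^*$ therefore has
\[
K\le\max\{\lambda S,\ 15(\pi(g)+u)\}.
\]
Thus $Q(f^*,g)\le2\lambda S+30\pi(g)+30u$ for all $g$.
\end{proof}

The second lemma is a version of Assouad's lemma.

\begin{lemma}\label{lem:assouad}
Fix $P$. Suppose that $\F$ contains the functions $F_0+\sum_{j=1}^N\omega_j\xi_j$ for all $\omega\in\{0,1\}^N$. Suppose also that, $P$-almost everywhere, $|\xi_j|\le\lambda\mathbf 1_{V_j}$ with disjoint sets $V_j$, and that
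\[
P(V_j)\le c_1v,\qquad P\{|\xi_j|\ge c_2\lambda\}\ge c_2v,\qquad n\lambda^2v\le1 .
\]
Then every estimator satisfies $\sup_{F\in\F}[\cR_r^{(n)}(\widetilde F,F)]^r\ge cN\lambda^rv$, where $c=c(r,c_1,c_2)$.
\end{lemma}

\begin{proof}
Average the risk over $\omega$, and consider the part of the loss that comes from $V_j$. Two values of $\omega$ that differ only in the $j$th coordinate give laws with Kullback--Leibler divergence at most $c_1/2$. The integral of the minimum of their densities is then at least $\frac12e^{-c_1/2}$ [Tsybakov (2009), Lemma 2.6]. Since $|a|^r+|a-\xi|^r\ge2^{1-r}|\xi|^r$, the set $V_j$ contributes at least $c\|\xi_j\|_{r,P}^r\ge c\lambda^rv$. Sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:oracle}}

$1^0$. Fix $k$ and $f^*\in\cD$. Write $\widehat f=\widehat f_k$ and $T=R(f^*)+30\pi(f^*)$. By (\ref{rule}), $R(\widehat f)+30\pi(\widehat f)\le T$. In particular $\pi(\widehat f)\le T/30$. By (\ref{charge}),
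\[
K(\widehat f,f^*)+K(f^*,\widehat f)\le R(\widehat f)+30\pi(f^*)+R(f^*)+30\pi(\widehat f)\le2T .
\]
Let $A_g=\{x:|g(x)-f^*(x)|>8\lambda\}$, and let $N_g$ be the number of design points in $A_g$. Allowing for the two incomplete blocks, we obtain
\[
N_{\widehat f}\le b(2T+2).
\]

$2^0$. By the Chernoff bound, the event $N_g\le nP(A_g)/2$ has probability at most $e^{-nP(A_g)/8}$. Hence, with probability at least $1-e^{-u}$,
\[
nP(A_g)\le\max\{2N_g,\ 8(\pi(g)+u)\}\qquad\text{for all }g\in\cD .
\]
Apply this with $g=\widehat f$, and use $b\ge4$ and Lemma~\ref{lem:test}. With probability at least $1-3e^{-u}$,
\[
nP(A_{\widehat f})\le b(5T+4+2u)\le b\bigl(10\lambda S+150\pi(f^*)+152u+4\bigr).
\]
This holds for every $u>0$, and $\E S=n\Delta_F(f^*,\lambda)$. Integration over $u$ gives
\[
\E P(A_{\widehat f})\le40\,\frac{\Delta_F(f^*,\lambda)}{\lambda}+\frac{600\pi(f^*)+1840}{n\lambda^2}.
\]
Moreover, $P\{|f^*-F|>2\lambda\}\le\Delta_F(f^*,\lambda)/\lambda$. The set $\{|\widehat f-F|>10\lambda\}$ is contained in the union of $A_{\widehat f}$ and $\{|f^*-F|>2\lambda\}$. As $f^*$ is arbitrary, (\ref{level}) follows with $C_0=1840$.

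$3^0$. Fix $x$, and suppose that $F(x)\in J_1(x)\cap\dots\cap J_k(x)$. Then this intersection is nonempty, so the midpoint chosen by the rule lies in $J_k(x)$. Hence $|\widehat F(x)-F(x)|\le20\lambda_k$.

We always have $F(x)\in J_1(x)$. If $k$ is the first index with $F(x)\notin J_k(x)$, the error is thus at most $20\lambda_{k-1}=40\lambda_k$. If there is no such index, it is at most $20\lambda_{k_n}$. Therefore
\begin{equation}\label{sum}
\bigl[\cR_r^{(n)}(\widehat F,F)\bigr]^r\le40^r\sum_{k=1}^{k_n}\lambda_k^r\mu_k+(20\lambda_{k_n})^r .
\end{equation}
Since $\mu_k\le1$ and $\cO_F(\lambda_{k_n})\ge1$, this yields (\ref{global}).\qed

\medskip\noindent\textit{Proof of Corollary~\ref{cor:entropy}.}
Let $\cD$ be the union over $j$ and $k$ of smallest $\lambda_k$-nets of $\F_j$, truncated to $[-1,1]$. Give the members of each net the weight
\[
H(\lambda_k,\F_j)+2\ln(j+1)+2\ln(k+1).
\]
A function that occurs several times receives its least weight. For $F\in\F_j$ and $s=s_j$, the nearest point of the $k$th net has $\Delta_F=0$. Hence
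\begin{equation}\label{polyoracle}
\cO_F(\lambda_k)\le Cn^{-1}\lambda_k^{-2-s}.
\end{equation}
Summing geometric series, we find for $0<\Lambda\le1$ that
\begin{equation}\label{series}
\sum_{k\le k_n:\ \lambda_k\le\Lambda}\lambda_k^r\min\{1,n^{-1}\lambda_k^{-2-s}\}\le C\begin{cases}
n^{-r/(2+s)},&r<2+s,\\
n^{-1}\ln n,&r=2+s,\\
n^{-1}\Lambda^{r-2-s},&r>2+s.
\end{cases}
\end{equation}
Take $\Lambda=1$ and apply (\ref{global}).\qed

\subsection{Proof of Theorem~\ref{th:general}}

\subsubsection*{Upper bound}
Since $\Psi_r(1)=1$, we may assume $n\ge2$. Let $\mathcal N(\lambda,m)$ be the largest, over $x_1,\dots,x_m$, of the $\lambda$-covering numbers of $\{(F(x_1),\dots,F(x_m)):F\in\F\}$ in the maximum norm. We use the bound of Alon et al.\ (1997); see also Anthony and Bartlett (1999), Theorem 12.8. It implies that, with numerical constants $c\le1$ and $C$,
\begin{equation}\label{alon}
\ln\mathcal N(\lambda,m)\le C\,[1+D(c\lambda)]\ln^2(em/\lambda),\qquad 0<\lambda\le1 .
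\end{equation}
The first $m=\lfloor n/2\rfloor$ design points will be used to build the dictionaries, and the remaining observations to run the rule. Fix a level $\lambda=\lambda_k$ and put $H=1+\ln\mathcal N(\lambda/10,2m)$.

$1^0$. Go through $\F_0$ in a fixed order. Keep a function if, in the maximum norm on $X_1,\dots,X_m$, it is at distance more than $\lambda/4$ from all those already kept. At most $e^H$ functions are kept. They form the dictionary for this level, with $\pi\equiv H$. By Assumption~\ref{a2}(1), the dictionary contains a function $f$ with
\begin{equation}\label{interp}
\max_{i\le m}|f(X_i)-F(X_i)|\le\lambda/2 .
\end{equation}

$2^0$. Let $m\mu\ge8$. We claim that the probability that some $f\in\F_0$ satisfies both (\ref{interp}) and $P\{|f-F|>\lambda\}>\mu$ is at most $2e^H2^{-m\mu/2}$. The argument is that of Anthony and Bartlett (2000).

Draw an independent copy $X_1',\dots,X_m'$. By Chebyshev's inequality, with conditional probability at least $1/2$ such an $f$ has $|f-F|>\lambda$ at no fewer than $m\mu/2$ of the new points. Now condition on the unordered pairs $\{X_i,X_i'\}$, and take a $\lambda/10$-cover of $\F$ on these $2m$ points. Some member of the cover is then within $3\lambda/4$ of $F$ at all the $X_i$, and farther than $3\lambda/4$ from $F$ at no fewer than $m\mu/2$ of the $X_i'$. The pairs are ordered independently and at random, so for a given member this has probability at most $2^{-m\mu/2}$. The claim follows.

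$3^0$. Integrating over $\mu$, we get $\E P\{|f-F|>\lambda\}\le CH/n$ for the function $f$ found in $1^0$. Since $\Delta_F(f,\lambda)\le2P\{|f-F|>\lambda\}$ and $\lambda\le1$, it follows that $\E\cO_F(\lambda)\le CH/(n\lambda^2)$. By Theorem~\ref{th:oracle}, Remark~\ref{rem:dict} and (\ref{alon}), the $r$th power of the risk is at most
\[
C\sum_{k\le k_n}\lambda_k^r\min\Bigl\{1,\frac{[1+D(c\lambda_k)]\ln^2(en)}{n\lambda_k^2}\Bigr\}.
\]
Each term is at most $C\Psi_r(n)\ln^2(en)$, and there are at most $C\ln(en)$ terms.

\subsubsection*{Lower bound}

$1^0$. Let $F_0,F_1\in\F$ agree at $x_0$ and differ at $x_1$. Take $P=(1-n^{-1})\delta_{x_0}+n^{-1}\delta_{x_1}$. Lemma~\ref{lem:assouad}, with $N=1$ and $v=1/(4n)$, gives
\begin{equation}\label{twopoint}
\phi_r^r(n,\F)\ge c/n .
\end{equation}
Let $C_1$ be a large numerical constant. If $\lambda<n^{-1/2}$ or $D(\lambda)<C_1\ln^2(en)$, the corresponding term in $\Psi_r(n)$ is at most $C\ln^2(en)/n$, because $r\ge2$. Such terms are covered by (\ref{twopoint}).

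$2^0$. Now let $\lambda\ge n^{-1/2}$, and let $z_1,\dots,z_D$ be $\lambda$-shattered, where $C_1\ln^2(en)\le D<\infty$. Denote by $\nu$ the uniform distribution on these points. The Varshamov--Gilbert bound [Tsybakov (2009), Lemma 2.9] provides $2^{D/8}$ sign vectors at mutual Hamming distances at least $D/8$. The corresponding functions in $\F$ are at mutual $L_2(\nu)$ distances at least $\lambda/2$.

At least a fraction $1/(3\sqrt n)$ of these functions have their values at $x_0$ in one interval of length $n^{-1/2}$. Call this subset $\mathcal S_0$. If $C_1$ is large, then $\ln|\mathcal S_0|\ge D/20$.

$3^0$. Put $\eta_j=2^{j-1}\lambda$. Let $\mathcal S_{j+1}$ be a maximal subset of $\mathcal S_j$ with mutual $L_2(\nu)$ distances at least $\eta_{j+1}$. After at most $C\ln(en)$ steps a single function remains. So for some $j$,
\[
\ln\bigl(|\mathcal S_j|/|\mathcal S_{j+1}|\bigr)\ge cD/\ln(en).
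\]
The balls of radius $\eta_{j+1}$ centred at the points of $\mathcal S_{j+1}$ cover $\mathcal S_j$. Writing $\eta=\eta_j\ge\lambda/2$, we obtain a set $\mathcal S\subset\mathcal S_j$ whose mutual distances lie in $[\eta,4\eta]$ and for which
\[
h:=\ln|\mathcal S|\ge cD/\ln(en)\ge4 .
\]
The last inequality holds when $C_1$ is large.

$4^0$. Take
\[
P=(1-\rho)\delta_{x_0}+\rho\nu,\qquad \rho=\min\{1,\ h/(64n\eta^2)\}.
\]
The Kullback--Leibler divergence between the laws of the sample under two members of $\mathcal S$ is at most $\frac n2(n^{-1}+16\rho\eta^2)\le\frac12+\frac h8$. By Fano's inequality, every test between the members of $\mathcal S$ has maximal error probability at least $1/2$. Since $r\ge2$, the mutual $L_r(P)$ distances are at least $\rho^{1/r}\eta$. Hence
\[
\phi_r^r(n,\F)\ge2^{-r-1}\rho\eta^r\ge c\min\Bigl\{\lambda^r,\ \frac{\lambda^{r-2}D}{n\ln(en)}\Bigr\}.
\]
Take $D=D(\lambda)$, or let $D\to\infty$ if $D(\lambda)$ is infinite. Together with $1^0$, this proves the lower bound.\qed

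\medskip\noindent\textit{Proof of Corollary~\ref{cor:transform}.}
Put $m(\lambda)=(1+D(\lambda))/\lambda^2\ge1$. For $m\le n$ and $r\ge2$,
\[
\frac mn\Psi_2(m)^{r/2}\le\sup_\lambda\ \lambda^r\,\frac mn\min\Bigl\{1,\frac{m(\lambda)}m\Bigr\}\le\Psi_r(n).
\]
Conversely, given $\lambda$, take $m=\lfloor\min\{n,m(\lambda)\}\rfloor$. Then $\Psi_2(m)\ge\lambda^2$, so
\[
\frac mn\Psi_2(m)^{r/2}\ge\frac12\lambda^r\min\{1,m(\lambda)/n\}.
\]
Thus $\Psi_r(n)$ is within a factor two of $\max_{m\le n}(m/n)\Psi_2(m)^{r/2}$. Apply Theorem~\ref{th:general} with the exponents $r$ and $2$.\qed

\subsection{Proof of Theorem~\ref{th:net}}

$1^0$. \textit{Entropy.} The inputs of all the layers stay in a bounded set, and $g_l$ is $(\beta_l\wedge1)$-H\"older. If each $g_l$ is changed by at most $\eta_l\le1$ on that set, a telescoping sum shows that $F$ changes by at most $C\sum_l\eta_l^{B_l}$. We take $\eta_l=c\lambda^{1/B_l}$.

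On a fixed cube, the ball $\mathbb H_t(\beta,L)$ has entropy at most $C\eta^{-t/\beta}$ at precision $\eta$ in the supremum norm. This is the Kolmogorov--Tikhomirov bound; see van der Vaart and Wellner (1996), Theorem 2.7.1. The proof given there shows that one constant serves for all $\beta$ in a compact subset of an interval $(m,m+1]$. The matrices need to be known to a precision that is polynomial in $\lambda$, which adds $C\ln(2/\lambda)$. Therefore
\begin{equation}\label{entropy}
H(\lambda,\G(\mathfrak a,L))\le C\lambda^{-s},\qquad 0<\lambda\le1,
\end{equation}
with the same uniformity in $\beta_0,\dots,\beta_q$.

$2^0$. \textit{Dictionary.} For each $k\ge1$, consider all the classes $\G(\mathfrak a',L')$ with integer $L'$ and with $\beta_l'=j_l/k$ for positive integers $j_l$. Such a class, together with $k$, is described by the list of positive integers
\[
k,\quad q+1,\quad d_1,\dots,d_q,\quad t_0,\dots,t_q,\quad j_0,\dots,j_q,\quad L'.
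\]
Include in $\cD$ a smallest $\lambda_k$-net of the class, truncated to $[-1,1]$. Give its members the weight $H(\lambda_k,\G(\mathfrak a',L'))+\sum_p2\ln(p+1)$, where $p$ runs through the list. The weights are admissible because $\sum_{p\ge1}(p+1)^{-2}<1$.

Given $\mathfrak a$ and $L$, take $\beta_l'=\lfloor k\beta_l\rfloor/k$ and $L'=\lceil2L\rceil$. For $k\ge k_0(\mathfrak a)$ we have $m_{\beta'_l}=m_{\beta_l}$, and hence $\G(\mathfrak a,L)\subset\G(\mathfrak a',L')$. The exponent $s'$ of $\mathfrak a'$ is at most $s+C/k$, so $\lambda_k^{-s'}\le C\lambda_k^{-s}$. The list costs at most $C\ln(k+1)$. For $k<k_0$ we use the net of level $k_0$. Thus (\ref{polyoracle}) holds on $\G(\mathfrak a,L)$ for all $k$. The upper bound follows from (\ref{global}) and (\ref{series}).

$3^0$. \textit{Lower bound.} Let $t=t_i$. Take a smooth function $w:\R^t\to[0,1]$ that is supported in $(-\frac12,\frac12)^t$ and equals one on $[-\frac14,\frac14]^t$. Let $1/h$ be an integer, and let $z_j$ be the centres of the $N=h^{-t}$ cubes of side $h$ that tile $[0,1]^t$. Put
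\begin{equation}\label{signal}
U_\omega(x)=h^{\beta_i}\sum_{j=1}^N\omega_j\,w\Bigl(\frac{(x_1,\dots,x_t)-z_j}{h}\Bigr),\qquad \lambda=h^{\beta_iB_i}.
\end{equation}
Note that $N=\lambda^{-s}$. For $L\ge L_0(\mathfrak a)$, the function $U_\omega^{B_i}$ belongs to $\G(\mathfrak a,L)$. Indeed, the layers before $i$ pass $x_1,\dots,x_t$ on unchanged, layer $i$ computes $U_\omega$, and each later layer raises its input to the power $\beta_l\wedge1$. These maps are needed only on $[0,1]$, and they extend to members of the H\"older balls.

Apply Lemma~\ref{lem:assouad} with the uniform design and $v=h^t=\lambda^s$, choosing $h$ so that $c\le n\lambda^{2+s}\le1$. This gives the lower bound $cn^{-1/(2+s)}$. The class also contains zero and a nonzero function that vanishes somewhere, so (\ref{twopoint}) gives the lower bound $cn^{-1/r}$.\qed

\subsection{Proof of Theorem~\ref{th:regular}}

\subsubsection*{Upper bound}
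It is enough to consider large $n$. At each level we add to the dictionary a local estimator with a very small weight.

$1^0$. Fix $\lambda=\lambda_k$, and put $K=\lceil\ln^2n\rceil$ and $b'=64/\lambda^2$. Divide $[0,1]^d$ into $n^d$ cubes of side $1/n$. For each cube, take the $Kb'$ design points in the first half of the sample that are nearest to its centre, and split them into $K$ blocks of size $b'$. On this cube, let $\widetilde F_k$ be the median of the block means of $Y$, truncated to $[-1,1]$. If there are too few observations, let $\widetilde F_k=0$.

Every $F\in\G(\mathfrak a,L)$ is $\alpha$-H\"older with a constant $C$. Put
\[
\Lambda_n=C_2\bigl(n^{-1}\ln^2n\bigr)^{1/(2+\kappa)},
\]
and suppose that $\lambda\ge\Lambda_n$. By Assumption~\ref{a3} and the Chernoff bound, the neighbours of a given centre lie within distance $C(Kb'/n)^{1/d}$ of it, except with probability $e^{-K/4}$. If $C_2$ is large, the values of $F$ at these neighbours differ from its values on the cube by at most $\lambda/2$.

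Given the design, a block has $|\bar\varepsilon|\ge\lambda/2$ with probability at most $1/16$. By Hoeffding's inequality, this happens for at least half of the blocks with probability at most $e^{-K/4}$. Hence
\begin{equation}\label{pilot}
\mathbb P\{\|\widetilde F_k-F\|_\infty>\lambda_k\}\le2n^de^{-K/4}\qquad\text{if }\lambda_k\ge\Lambda_n .
\end{equation}

$2^0$. Let $\widehat F^\circ$ be our estimator computed from the second half of the sample, with the following dictionary at level $k$. It contains $\widetilde F_k$ with weight $1$, and the dictionary of Theorem~\ref{th:net} with all weights increased by $2+\ln^2n$. The construction does not involve $\Lambda_n$.

Suppose that $\|\widetilde F_k-F\|_\infty\le\lambda_k$. Apply Lemma~\ref{lem:test} with $f^*=\widetilde F_k$, $S=0$ and $u=\ln^2n$. With probability at least $1-2e^{-\ln^2n}$, the criterion (\ref{rule}) is at most $30(1+\ln^2n)$ at $\widetilde F_k$. At every other function it is at least $30(2+\ln^2n)$. So $\widehat f_k=\widetilde F_k$. In view of (\ref{pilot}), $\mu_k$ is smaller than any power of $n$ when $\lambda_k\ge\Lambda_n$.

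If $\lambda_k<\Lambda_n$, then $\ln^2n\le C\lambda_k^{-s}$, so (\ref{polyoracle}) remains valid. Now use (\ref{sum}), and (\ref{series}) with $\Lambda=\Lambda_n$. For $r\le2+s$ this gives (\ref{regupper}) directly. For $r>2+s$ it gives
\[
\bigl[\cR_r^{(n)}(\widehat F^\circ,F)\bigr]^r\le Cn^{-1}\Lambda_n^{r-2-s}\le C\psi_n^r(r,s,\kappa)\ln^rn .
\]

\subsubsection*{Lower bound}
For $r\le2+s$ the bound is contained in Theorem~\ref{th:net}. For $r>2+s$ we cut each bump of (\ref{signal}) down to a small $d$-dimensional cube.

Put $\rho=\lambda^{1/\alpha}/4$. Since $\beta_iB_i\ge\alpha$, we have $\rho\le h/4$. Let $Z_\ell=h(\mathbb Z+\frac12)$ for $\ell\le t$, and $Z_\ell=\{\frac12\}$ for $t<\ell\le d$. Define
\[
\tau_\ell(y)=\bigl(\rho-\operatorname{dist}(y,Z_\ell)\bigr)_+,\qquad
F_\omega(x)=\min\bigl\{U_\omega(x)^{B_i},\ \tau_1(x_1)^\alpha,\dots,\tau_d(x_d)^\alpha\bigr\}.
\]

We check that $F_\omega\in\G(\mathfrak a,L)$. Call a layer rough if $\beta_l\le1$. The term $U_\omega^{B_i}$ is computed as before, in at most $t\le d$ channels. Another $d$ channels carry $x_1,\dots,x_d$. The first rough layer applies the Lipschitz maps $\tau_\ell$ to them. Each rough layer, including the first, raises them to the power $\beta_l$, and the other layers leave them unchanged. In addition, each rough layer after $i$ takes minima over groups of $t_l$ channels.

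A minimum of Lipschitz functions with values in $[0,1]$, raised to the power $\beta_l\le1$, is $\beta_l$-H\"older. Powers commute with minima. By (\ref{gate}), the $d+1$ channels are merged into one by the last layer. So the output is $F_\omega$.

All the $\tau_\ell$ are positive only on $N$ disjoint cubes $V_j$ of side $2\rho$. On $V_j$ we have $U_\omega^{B_i}=\lambda\omega_j$, while $\tau_\ell^\alpha\le\lambda$. Therefore
\[
F_\omega=\sum_j\omega_j\xi_j,\qquad \xi_j=\mathbf 1_{V_j}\min_\ell\tau_\ell(x_\ell)^\alpha .
\]
Moreover, $\xi_j\ge8^{-\alpha}\lambda$ on the concentric cube of side $\rho$. Apply Lemma~\ref{lem:assouad} with $v=\lambda^\kappa$, choosing $h$ so that $c\le n\lambda^{2+\kappa}\le1$. The $r$th power of the maximal risk is at least $c\lambda^{r-s+\kappa}\ge c\psi_n^r(r,s,\kappa)$.\qed

\section{Curved index}\label{sec:curved}

We finish with the model in which the linear index $x^\top\theta$ is replaced by a smooth one. Let $d\ge2$ and $0<\gamma\le1<\beta\le2$. Let $\mathbb C$ be the class of functions
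\[
F=f\circ G,\qquad f\in\mathbb H_1(\gamma,L),\quad G\in\mathbb H_d(\beta,L),
\]
that are bounded by one. Its entropy exponent is $s=d/(\beta\gamma)$. Put
\[
\kappa=\frac{1+(d-1)/\beta}{\gamma}>s .
\]
In the white noise model, Juditsky, Lepski and Tsybakov (2009) found that the exponent of the rate in the supremum norm is $1/(2+\kappa)$. This is smaller than the $L_2$ exponent $1/(2+s)$. The next theorem gives the exponent for all the losses in between.

As in Lepski and Serdyukova (2014), we observe on a larger set than the one where the error is measured. The design is uniform on $[-1,2]^d$, and in this section the $L_r$ norm in the risk is taken over $[0,1]^d$.

\begin{theorem}\label{th:curved}
Let Assumption~\ref{a1} hold, and let $L\ge L_0(d,\beta,\gamma)$. For every $r\ge1$ the minimax risk on $\mathbb C$ is at least $c\psi_n(r,s,\kappa)$. It is at most $C\psi_n(r,s,\kappa)$ if $r<2+s$, and at most $C\psi_n(r,s,\kappa)\ln n$ if $r\ge2+s$.
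\end{theorem}

\begin{proof}
The class $\mathbb C$ is a two-layer class of the type in Definition~\ref{def:net}, with identity matrices. The proof of Theorem~\ref{th:net} applies on the larger cube, and it gives both bounds for $r\le2+s$. Let $\widehat F$ be the estimator from that theorem. We now assume that $r>2+s$ and that $n$ is large.

$1^0$. \textit{A pilot estimator.} This step adapts the commutation argument of Goldenshluger and Lepski (2009) and Juditsky, Lepski and Tsybakov (2009). Let
\[
\lambda=C_3(n^{-1}\ln^2n)^{1/(2+\kappa)},\qquad a=\lambda^{1/\gamma},\qquad h=a^{1/\beta}.
\]
For a unit vector $\theta$, the slab $W_\theta=\{y:|y|\le h,\ |\theta^\top y|\le a\}$ has volume of order $ah^{d-1}=\lambda^\kappa$. Let $A_\theta F(z)$ be the mean of $F$ over $z+W_\theta$. Let $\theta$ run through an $a$-net of the sphere, and $z$ through an $a$-net of $[-\frac12,\frac32]^d$. The number of pairs is polynomial in $n$.

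The observations with $X_i\in z+W_\theta$ have mean $A_\theta F(z)$ and variance at most $2$. Let $\widehat A_\theta(z)$ be the median of their means over $\lceil\ln^2n\rceil$ blocks of equal size. Take $C_3$ large. As in (\ref{pilot}), we have $|\widehat A_\theta(z)-A_\theta F(z)|\le\lambda$ for all the pairs, outside an event whose probability is smaller than any power of $n$. We work outside this event.

From a finite $\lambda$-net contained in $\mathbb C$, choose $\widetilde F=\widetilde f\circ\widetilde G$ with $|A_\theta\widetilde F(z)-\widehat A_\theta(z)|\le2\lambda$ for all the pairs. The net point nearest to $F$ qualifies. The difference $V=\widetilde F-F$ is $\gamma$-H\"older. Hence $|A_\theta V|\le C\lambda$ everywhere on $[-\frac12,\frac32]^d$, for all $\theta$ in the net.

Fix $x\in[0,1]^d$. Let $\theta$ and $\vartheta$ be the net points nearest to the directions of $\nabla G(x)$ and $\nabla\widetilde G(x)$; for a zero gradient any point will do. If $|z-x|\le h$ and $y\in W_\theta$, then
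\[
|G(z+y)-G(z)|\le C(a+h^\beta)\le Ca .
\]
So $|(I-A_\theta)F(z)|\le C\lambda$ for such $z$, and likewise $|(I-A_\vartheta)\widetilde F(z)|\le C\lambda$. The two averaging operators commute, and therefore $|(I-A_\theta)(I-A_\vartheta)V(x)|\le C\lambda$. The identity
\[
V=(I-A_\theta)(I-A_\vartheta)V+A_\theta V+A_\vartheta V-A_\theta A_\vartheta V
\]
now shows that $|\widetilde F-F|\le C_4\lambda$ on $[0,1]^d$.

$2^0$. \textit{Upper bound.} Let $\overline F(x)$ be the projection of $\widehat F(x)$ on the interval $[\widetilde F(x)-C_4\lambda,\ \widetilde F(x)+C_4\lambda]$, truncated to $[-1,1]$. If no $\widetilde F$ qualifies, put $\overline F=0$. Outside the exceptional event,
\[
|\overline F-F|\le\min\{|\widehat F-F|,\ 2C_4\lambda\}.
\]
The bound for $\widehat F$ at the critical index $2+s$ then gives
\[
\bigl[\cR_r^{(n)}(\overline F,F)\bigr]^r\le C\lambda^{r-2-s}n^{-1}\ln n\le C\psi_n^r(r,s,\kappa)\ln^rn .
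\]

$3^0$. \textit{Lower bound.} Let $1/h$ be a large integer, and now put $a=h^\beta$ and $\lambda=a^\gamma$. Take $w$ and $z_j$ as in (\ref{signal}) with $t=d$, so that $N=h^{-d}=\lambda^{-s}$. On the design cube define
\[
G_\omega(x)=x_1+a\sum_j\omega_jw\Bigl(\frac{x-z_j}{h}\Bigr),\qquad
f(u)=\Bigl(a-\operatorname{dist}\bigl(u,h(\mathbb Z+\tfrac12)\bigr)\Bigr)_+^\gamma .
\]
Then $f\circ G_\omega\in\mathbb C$, and $f\circ G_\omega=f\circ G_0+\sum_j\omega_j\xi_j$ with $|\xi_j|\le\lambda$. Since $a/h\to0$, the function $\xi_j$ vanishes outside the part of the $j$th cube where $|x_1-z_{j,1}|\le2a$.

On the part where $|x_1-z_{j,1}|\le a/4$ and $w((x-z_j)/h)=1$, we have
\[
|\xi_j|\ge\bigl[(3/4)^\gamma-(1/4)^\gamma\bigr]\lambda .
\]
Both parts have volume of order $ah^{d-1}=\lambda^\kappa$ and lie in $[0,1]^d$. Apply Lemma~\ref{lem:assouad}, whose proof uses only the loss on the sets $V_j$, with $v=\lambda^\kappa$ and $c\le n\lambda^{2+\kappa}\le1$. It gives the lower bound $c\lambda^{r-s+\kappa}\ge c\psi_n^r(r,s,\kappa)$ for the $r$th power of the risk.
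\end{proof}

For $r>2+s$, the estimator in this section uses the values of $\beta$, $\gamma$ and $L$. For $r\le2+s$ it is the adaptive estimator of Theorem~\ref{th:net}.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. \textit{J. ACM} \textbf{44} 615--631.

Anthony, M. and Bartlett, P. L. (1999). \textit{Neural Network Learning: Theoretical Foundations}. Cambridge Univ. Press.

Anthony, M. and Bartlett, P. L. (2000). Function learning from interpolation. \textit{Combin. Probab. Comput.} \textbf{9} 213--225.

Baraud, Y. (2021). Tests and estimation strategies associated to some loss functions. \textit{Probab. Theory Related Fields} \textbf{180} 799--846.

Baraud, Y. and Birg\'e, L. (2014). Estimating composite functions by model selection. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} 285--314.

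Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{65} 181--237.

Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{42} 273--325.

Edmunds, D. E. and Triebel, H. (1996). \textit{Function Spaces, Entropy Numbers, Differential Operators}. Cambridge Univ. Press.

Ga\"iffas, S. and Lecu\'e, G. (2007). Optimal rates and adaptation in the single-index model using aggregation. \textit{Electron. J. Stat.} \textbf{1} 538--573.

Goldenshluger, A. (2009). A universal procedure for aggregating estimators. \textit{Ann. Statist.} \textbf{37} 542--568.

Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $\mathbb L_p$-norm oracle inequalities. \textit{Probab. Theory Related Fields} \textbf{143} 41--71.

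Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \textit{Ann. Statist.} \textbf{39} 1608--1632.

Goldenshluger, A. and Lepski, O. (2014). On adaptive minimax density estimation on $\R^d$. \textit{Probab. Theory Related Fields} \textbf{159} 479--543.

Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \textit{Math. Methods Statist.} \textbf{6} 135--170.

Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. \textit{Ann. Statist.} \textbf{35} 2589--2619.

Juditsky, A. and Lambert-Lacroix, S. (2004). On minimax density estimation on $\R$. \textit{Bernoulli} \textbf{10} 187--220.

Juditsky, A. B., Lepski, O. V. and Tsybakov, A. B. (2009). Nonparametric estimation of composite functions. \textit{Ann. Statist.} \textbf{37} 1360--1404.

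Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \textit{Ann. Statist.} \textbf{1} 38--53.

Lepski, O. V. (1990). A problem of adaptive estimation in Gaussian white noise. \textit{Theory Probab. Appl.} \textbf{35} 454--466.

Lepski, O. V. (2022). Theory of adaptive estimation. In \textit{Proceedings of the International Congress of Mathematicians 2022}. EMS Press.

Lepski, O. and Serdyukova, N. (2014). Adaptive estimation under single-index constraint in a regression model. \textit{Ann. Statist.} \textbf{42} 1--28.

Lugosi, G. and Mendelson, S. (2020). Risk minimization by median-of-means tournaments. \textit{J. Eur. Math. Soc.} \textbf{22} 925--965.

Rakhlin, A., Sridharan, K. and Tsybakov, A. B. (2017). Empirical entropy, minimax regret and minimax risk. \textit{Bernoulli} \textbf{23} 789--824.

Saidi, T. L. and Kuchibhotla, A. (2026). Locally linear generalized single index regression. arXiv:2611.22011.

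Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. \textit{Ann. Statist.} \textbf{48} 1875--1897.

Serdyukova, N. (2026). Pointwise minimax lower bounds under a multi-index constraint: the price of an unknown orientation. arXiv:2610.19208.

Tsybakov, A. B. (2009). \textit{Introduction to Nonparametric Estimation}. Springer.

van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \textit{Ann. Statist.} \textbf{27} 1564--1599.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \textit{Ann. Statist.} \textbf{13} 768--774.

\endgroup
\end{document}
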